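\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\m}{\mathbf m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pp}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Equilibrium fluctuations for the noisy disordered harmonic chain:\\ a short proof}
\author{Claude}
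\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erignoux and Simon proved that the equilibrium energy fluctuations of a harmonic
chain with random masses, perturbed by flips and exchanges, converge to an
Ornstein--Uhlenbeck process. We give a short proof which does not use Varadhan's
non-gradient method. On quadratic forms the generator factors as
$-\partial^*B\partial$, with $B$ local, bounded and coercive, and one inversion of
$B$ gives both the corrector and the diffusion coefficient. The variational and
Green--Kubo formulas follow. The convergence holds for almost every realization of
any stationary ergodic sequence of masses bounded away from zero and infinity.
\end{abstract}

\section{Introduction}

This note is concerned with the diffusion of energy in a chain of oscillators with
random masses. A purely harmonic chain does not obey Fourier's law, and it is
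customary to add an energy conserving noise which stands in for the non-linear
interactions. Ordered chains of this kind can be studied by explicit computation:
see \cite{FNO,BO} for equilibrium fluctuations, and \cite{KOS} for a recent
hydrodynamic limit. For disordered chains, the Green--Kubo conductivity was
investigated in \cite{Be,BH}. Erignoux and Simon \cite{ES} then proved that, for
i.i.d.\ masses and a noise made of flips and exchanges, the annealed energy
fluctuation field converges to the solution of a linear stochastic heat equation.
We know of no other proof of that theorem.

Their argument adapts the non-gradient method of Varadhan \cite{V}, following Olla
and Sasada \cite{OS}. The noise has no spectral gap and the usual sector condition
fails, so the adaptation is long. It requires the computation of limiting variances
in large boxes, a weak sector condition, several decompositions of the resulting
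Hilbert space, and a separate proof of tightness.

We replace these steps with one observation. The generator preserves quadratic
forms, so it acts on symmetric matrices. Define the ``gradient'' $\partial M$ of a
matrix by taking the discrete gradient of its diagonal and \emph{leaving the other
entries unchanged}. Then the generator is $-\partial^*B\partial$, where $B$ is local,
bounded and coercive: the exchanges give coercivity on the diagonal, and the flips
give it off the diagonal. We are left with a uniformly elliptic homogenization
problem in dimension one. Its corrector is the field of constant flux, and its
effective coefficient is a harmonic mean,
\[
D=(I,B^{-1}I)^{-1},
\]
where $I$ is the identity matrix. From this we obtain:
\begin{itemize}
\item the fluctuation theorem of \cite{ES}, in a somewhat stronger form: it is
quenched, the masses need only be ergodic, and the Sobolev index is $k>3/2$ instead
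of $k>5/2$ (Theorem \ref{th:main});
\item the variational and Green--Kubo formulas for $D$ (Proposition \ref{prop:var}
and Theorem \ref{th:GK});
\item after small changes, the same convergence without the exchange noise, which
was added in \cite{ES} to obtain a sector condition (Section \ref{sec:flip}).
\end{itemize}

Apart from the factorization, the ideas are borrowed. From \cite{ES} we keep the
restriction to quadratic functions, the general plan of approximating the field by
martingales, and the use of energy conservation to bound boundary terms. The
corrector is that of stochastic homogenization \cite{PV}, and corrected test
functions were used for particle systems in random environment in \cite{JL,GJ}. A
gap off the diagonal, on a space of stationary random matrices, is also the basis of
the work of Fr\"ohlich and Schenker \cite{FS} on disordered Lindblad equations.
Lemma \ref{lem:time} is the forward--backward martingale estimate of \cite{LZ} and
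\cite[Lemma 2.4]{KLO}, which we reprove. The saddle point in Section \ref{sec:var}
is the usual one for non-symmetric forms, see \cite{GL}. No result of \cite{ES} is
used.

Section \ref{sec:model} contains the model and the statements. In Section
\ref{sec:macro} the fluctuation theorem is reduced to two propositions. The
factorization and the corrector are given in Section \ref{sec:div}, and the two
propositions are proved in Section \ref{sec:mart}. Section \ref{sec:diff}
identifies the diffusion coefficient, and Section \ref{sec:flip} treats the flip
noise alone.

\section{The model and the main results}\label{sec:model}

\subsection{Generator of the dynamics}\label{sec:gen}

Fix $\gamma,\lambda>0$ and $C_0>1$. The masses $\m\in[C_0^{-1},C_0]^\Z$ have a law
$\P$, with expectation $\E$, which is invariant and ergodic under the shifts
$(\tau_z\m)_x=m_{x+z}$. In \cite{ES}, $\P$ is a product measure. The chain on
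$\T_N=\Z/N\Z$, $N\ge3$, uses the masses $m_0,\dots,m_{N-1}$, repeated periodically.
With $a_x=(m_xm_{x+1})^{-1/2}$, its generator on $\R^{\T_N}$ is $\cL=\cA+\cS$, where
\[
\cA=\sum_x(a_x\omega_{x+1}-a_{x-1}\omega_{x-1})\frac{\partial}{\partial\omega_x},
\qquad
\cS=\sum_x(\gamma\nabla_x+\lambda\nabla_{x,x+1}).
\]
Here $\nabla_xf$ is the increment of $f$ when $\omega_x$ is changed into
$-\omega_x$, and $\nabla_{x,x+1}f$ is its increment when $\omega_x$ and
$\omega_{x+1}$ are exchanged. The same formulas define the generator on $\Z$.

Let $\mu_\beta$ be the law of independent centered Gaussian variables of variance
$\beta^{-1}$, and set $\chi=2\beta^{-2}$. We denote by $\omega(t)$ the process
generated by $N^2\cL$ and started from $\mu_\beta$, and by $E_N$ its expectation
\emph{for fixed masses}. Given the Poisson clocks of the jumps, $\omega(t)$ is the
image of $\omega(0)$ under an orthogonal matrix. Hence the energy
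$|\omega|^2=\sum_x\omega_x^2$ is conserved, and $\omega(T)$ has law $\mu_\beta$ and
is independent of the clocks. In particular the process is stationary, and its time
reversal on $[0,T]$ is the stationary process generated by $N^2(\cS-\cA)$.

\subsection{Energy current and diffusion coefficient}

The hamiltonian part of the energy current across the bond $\{0,1\}$ is
$j=-2a_0\omega_0\omega_1$. Let $\cQ$ be the space of finite sums
\[
f=\sum_xu_x(\m)(\omega_{x+1}^2-\omega_x^2)+\sum_{x\ne y}v_{xy}(\m)\,\omega_x\omega_y
\]
whose coefficients are continuous cylinder functions of $\m$. For $f,g\in\cQ$ set
$\pp{f,g}=\sum_{z\in\Z}\E\int f\,\tau_zg\dd\mu_\beta$, where $\tau_z$ shifts both
$\m$ and $\omega$. The diffusion coefficient of \cite{ES} is
\begin{equation}\label{eq:var}
D=\lambda+\frac1\chi\inf_{f\in\cQ}\sup_{g\in\cQ}
\Big\{\pp{f,-\cS f}+2\pp{j-\cA f,g}-\pp{g,-\cS g}\Big\}.
\end{equation}

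\subsection{Main results}

For a continuous function $H$ on $\T=\R/\Z$, the energy fluctuation field is
\[
Y^N_t(H)=\frac1{\sqrt N}\sum_{x\in\T_N}H\Big(\frac xN\Big)\big(\omega_x(t)^2-\beta^{-1}\big).
\]
Let $\Y$ be the stationary Ornstein--Uhlenbeck process, with marginal a white noise
of variance $\chi$, which solves
$\partial_t\Y=D\,\partial_u^2\Y+\sqrt{2D\chi}\,\partial_u\dot W$ on $\T$. Explicitly,
let $(\varphi_i)$ be the real trigonometric orthonormal basis of $L^2(\T)$, with
$\varphi_i''=-\kappa_i\varphi_i$. Then
\begin{equation}\label{eq:OU}
\Y_t(\varphi_i)=\Y_0(\varphi_i)-D\kappa_i\int_0^t\Y_s(\varphi_i)\dd s+W_t(\varphi_i),
\end{equation}
where $\Y_0(\varphi_i)$ is centered Gaussian of variance $\chi$, $W(\varphi_i)$ is a
Brownian motion of variance $2D\chi\kappa_it$, and all of these are independent. As
in \cite{ES}, $\mathfrak H_{-k}$ is the Hilbert space with norm
\[
\|\Y\|_{-k}^2=\sum_{n\ge1}(\pi n)^{-2k}\,\Y(e_n)^2,
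\qquad e_n(u)=\sqrt2\sin(\pi nu),\quad u\in[0,1).
\]

\begin{theo}[Equilibrium fluctuations]\label{th:main}
Let $k>3/2$ and $T>0$, and let $D$ be given by \eqref{eq:var}. For $\P$-almost every
$\m$, the field $Y^N$ converges in law to $\Y$ in the Skorokhod space
$\mathcal D([0,T],\mathfrak H_{-k})$. By dominated convergence, the same is true of
its annealed law.
\end{theo}

\begin{theo}[Green--Kubo formula]\label{th:GK}
If $e^{t\cL}$ denotes the semigroup of the chain on $\Z$, then
\[
D=\lambda+\frac12\lim_{z\downarrow0}\int_0^\infty e^{-zt}
\sum_{x\in\Z}\E\Big[\int(e^{t\cL}j)\,\tau_xj\dd\mu_1\Big]\dd t .
\]
\end{theo}

\subsection{Conventions and two classical facts}

Replacing $\omega$ with $\sqrt\beta\,\omega$ leaves the dynamics and \eqref{eq:var}
unchanged, so from now on $\beta=1$ and $\chi=2$. Constants $C$ depend only on
$\gamma,\lambda,C_0,T$. We write $\Rightarrow$ for convergence in law, and use the
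following two facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 7.1.4]{EK}. Let $\cM^N$ be square integrable
$\R^n$-valued martingales started from $0$, with continuous predictable covariation
matrices. Suppose that, for every $t$, these matrices converge in probability to
$t\sigma$, with $\sigma$ deterministic, and that
$E\sup_{s\le t}|\cM^N_s-\cM^N_{s-}|^2\to0$. Then $\cM^N$ converges in law to a
Brownian motion with covariance $\sigma$.
\item[(F2)] \cite[Theorem 3.2]{Bi}. In a separable metric space, suppose that
$X^{N,\ell}\Rightarrow X^\ell$ as $N\to\infty$, that $X^\ell\Rightarrow X$, and that
$\lim_\ell\limsup_NP(d(X^{N,\ell},X^N)>\varepsilon)=0$ for all $\varepsilon>0$. Then
$X^N\Rightarrow X$.
\end{itemize}
When applying (F2) to paths, we bound the Skorokhod distance by the uniform one.

\section{Macroscopic fluctuations of the energy}\label{sec:macro}

Until Section \ref{sec:diff}, $D$ denotes the positive constant defined in
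\eqref{eq:D} below. Proposition \ref{prop:var} shows that it equals \eqref{eq:var}.
Theorem \ref{th:main} then rests on two statements, which are proved in Section
\ref{sec:mart}.

\begin{prop}[Maximal bound]\label{prop:max}
For all $\m$, $N$ and $H\in H^1(\T)$,
\[
E_N\Big[\sup_{t\le T}Y^N_t(H)^2\Big]\le C\|H\|_{H^1}^2 .
\]
\end{prop}

\begin{prop}[Martingale approximation]\label{prop:mart}
Set $W^N_t(H)=Y^N_t(H)-Y^N_0(H)-D\int_0^tY^N_s(H'')\dd s$. For $\P$-almost every
$\m$ and all $H_1,\dots,H_n\in C^\infty(\T)$, the vector $(Y^N_0(H_i))_i$ and the
process $(W^N(H_i))_i$ converge jointly in law. The limits are a centered Gaussian
vector with covariance $2\int H_iH_{i'}$ and an independent Brownian motion with
covariance $4D\int H_i'H_{i'}'$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
The equation $y_t=y_0-D\kappa\int_0^ty_s\dd s+w_t$ has the unique solution
\[
y_t=e^{-D\kappa t}y_0+w_t-D\kappa\int_0^te^{-D\kappa(t-s)}w_s\dd s,
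\]
which is continuous in $(y_0,w)$ for the uniform norm. Apply this to each
$Y^N(\varphi_i)$. Since Brownian paths are continuous, Proposition \ref{prop:mart},
\eqref{eq:OU} and the continuous mapping theorem give
\begin{equation}\label{eq:fd}
\big(Y^N(H_i)\big)_{i\le n}\Rightarrow\big(\Y(H_i)\big)_{i\le n}
\quad\text{in }\mathcal D([0,T],\R^n)
\end{equation}
for trigonometric polynomials $H_i$. By Fatou's lemma $\Y$ inherits the bound of
Proposition \ref{prop:max}. Trigonometric polynomials are dense in $H^1(\T)$, so by
(F2) the convergence \eqref{eq:fd} extends to all $H_i\in H^1(\T)$.

Each $e_n$ vanishes at $0$ and $1$, so it belongs to $H^1(\T)$, with
$\|e_n\|^2_{H^1}=1+\pi^2n^2$. Therefore, uniformly in $N$,
\[
E_N\Big[\sup_{t\le T}\sum_{n>\ell}(\pi n)^{-2k}Y^N_t(e_n)^2\Big]
\le C\sum_{n>\ell}(\pi n)^{-2k}(1+\pi^2n^2)\xrightarrow[\ell\to\infty]{}0,
\]
and likewise for $\Y$. We conclude by \eqref{eq:fd} and (F2), applied to the
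projections on the first $\ell$ coordinates.
\end{proof}

\section{The generator in divergence form}\label{sec:div}

\subsection{Action on quadratic forms}

Let $\bM_N$ be the space of real symmetric matrices indexed by $\T_N$, with scalar
product $\langle M,M'\rangle_N=N^{-1}\sum_{x,y}M_{xy}M'_{xy}$ and norm
$\|\cdot\|_N$. We write $M^\bullet$ for the diagonal part of $M$, and
$M^\circ=M-M^\bullet$. Set
\[
Y(M)=\frac1{\sqrt N}\Big(\sum_{x,y}M_{xy}\omega_x\omega_y-\tr M\Big),
\qquad\text{so that}\qquad
\int Y(M)Y(M')\dd\mu_1=2\langle M,M'\rangle_N,
\]
and let $Y_t(M)$ be its value at $\omega(t)$. We have $\cA Y(M)=Y(AM)$ and
$\cS Y(M)=Y(SM)$, where
\begin{align}
(AM)_{xy}&=a_{y-1}M_{x,y-1}-a_yM_{x,y+1}+a_{x-1}M_{x-1,y}-a_xM_{x+1,y},\label{eq:A}\\
SM&=-4\gamma M^\circ+\lambda\sum_z(P_zMP_z-M),\label{eq:S}
\end{align}
and $P_z$ is the matrix of the transposition of $z$ and $z+1$. The operator $A$ is a
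commutator with an antisymmetric matrix, so it is antisymmetric on $\bM_N$. Each
$M\mapsto P_zMP_z$ is an orthogonal involution, so the sum in \eqref{eq:S} defines a
symmetric non-positive operator. We put $L=A+S$.

Define $\partial$ and its adjoint $\partial^*$ by
\[
(\partial M)_{xx}=M_{x+1,x+1}-M_{xx},\qquad
(\partial^*M)_{xx}=M_{x-1,x-1}-M_{xx},\qquad
(\partial M)^\circ=(\partial^*M)^\circ=M^\circ .
\]
Let $JM$ be the matrix whose only non-zero entries are
$(JM)_{x,x+1}=(JM)_{x+1,x}=a_xM_{xx}$. Then $J^*M$ is diagonal, with entries
$2a_xM_{x,x+1}$. Finally set $B=B_s+B_a$, where
\[
B_sM=\lambda M^\bullet-SM^\circ,\qquad B_aM=JM-J^*M-(AM^\circ)^\circ .
\]

\begin{lem}[Factorization]\label{lem:fact}
The operator $B_s$ is symmetric, $B_a$ is antisymmetric, and
\[
-S=\partial^*B_s\partial,\qquad -A=\partial^*B_a\partial,\qquad -L=\partial^*B\partial .
\]
The operators $\partial,B_s,B_a$ have norm at most $C$, and with
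$c=\min(\lambda,4\gamma)$,
\[
\langle M,BM\rangle_N=\langle M,B_sM\rangle_N\ge c\|M\|_N^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:S}, $SM^\bullet=-\lambda\partial^*\partial M^\bullet$ and $SM^\circ$ has
zero diagonal. This gives the formula for $S$ and the symmetry of $B_s$. Since
$\langle M^\circ,-SM^\circ\rangle_N\ge4\gamma\|M^\circ\|_N^2$, it also gives the
lower bound. By \eqref{eq:A},
\[
AM^\bullet=-J\partial M,\qquad (AM^\circ)^\bullet=\partial^*J^*M .
\]
Hence $-AM=J\partial M-\partial^*J^*M-(AM^\circ)^\circ=\partial^*B_a\partial M$, and
$B_a$ is antisymmetric because $A$ is. Lastly, the operators
$\Phi=\partial,\partial^*,B_s,B_a$ are \emph{local}: $(\Phi M)_{xy}$ is a linear
combination, with bounded coefficients, of the entries $M_{x'y'}$ with
$|x'-x|\le1$ and $|y'-y|\le1$. This bounds their norms.
\end{proof}

\subsection{Stationary kernels}

A \emph{kernel} is a family $\psi=(\psi_{xy}(\m))_{x,y\in\Z}$ such that
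$\psi_{xy}=\psi_{yx}$ and $\psi_{x+z,y+z}=\psi_{xy}\circ\tau_z$. It is determined by
the functions $\psi_{0y}$, $y\ge0$. Let $\bH$ be the Hilbert space of kernels
associated with the scalar product
\[
(\psi,\psi')=\E\sum_y\psi_{0y}\psi'_{0y},
\]
and let $\|\cdot\|$ be its norm. Let $\bK$ be the dense subspace of kernels for
which the $\psi_{0y}$ are continuous cylinder functions, all but finitely many being
zero. It contains the identity matrix $I$, and $\|I\|=1$. The operators of the
previous subsection act on $\bK$ by the same formulas.

For $\psi\in\bK$, a function $G$ on $\T$, and $N$ large, let $G\psi\in\bM_N$ be the
matrix with entries
\[
\tfrac12\big(G(x/N)+G(y/N)\big)\psi_{xy},\qquad |x-y|<N/2,
\]
evaluated at the periodized masses; the remaining entries are zero. In particular
$Y_t(HI)=Y^N_t(H)$. We write $O(1/N)$ for a matrix whose entries are bounded by
$K/N$ and vanish at distance more than $K$ from the diagonal, with $K$ independent
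of $N$. Both its norm $\|\cdot\|_N$ and its operator norm are of order $1/N$.

\begin{lem}[Averaging]\label{lem:av}
For $\P$-almost every $\m$, the following hold for all $\psi,\psi'\in\bK$, all
$G,\widetilde G\in C^1(\T)$ and $\Phi=\partial,\partial^*,B_s,B_a$:
\[
\Phi(G\psi)=G\,\Phi\psi+O(1/N),\qquad
\lim_{N\to\infty}\langle G\psi,\widetilde G\psi'\rangle_N=(\psi,\psi')\int_\T G\widetilde G .
\]
\end{lem}

\begin{proof}
The first claim holds because $\Phi$ is local and $G$ is Lipschitz. For the second,
put $u=\sum_y\psi_{0y}\psi'_{0y}$. The periodization affects a bounded number of
rows, so the scalar product differs from
$N^{-1}\sum_{x=0}^{N-1}(G\widetilde G)(x/N)\,u(\tau_x\m)$ by a term of order $1/N$.
The continuous functions on $[C_0^{-1},C_0]^\Z$ form a separable space, so almost
every $\m$ satisfies Birkhoff's theorem for all of them at once. It remains to
approximate $G\widetilde G$ uniformly by step functions.
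\end{proof}

Taking $G=\widetilde G=1$, we see that the adjoint relations and the bounds of Lemma
\ref{lem:fact} pass to $\bK$. By continuity, \emph{the whole of Lemma
\ref{lem:fact} holds on $\bH$}.

\subsection{The corrector}

By the Lax--Milgram lemma, $B$ is invertible on $\bH$, and
$(I,B^{-1}I)\ge c\|B^{-1}I\|^2>0$. We define
\begin{equation}\label{eq:D}
D=(I,B^{-1}I)^{-1},\qquad \phi=D\,B^{-1}I,
\end{equation}
so that
\begin{equation}\label{eq:phi}
B\phi=DI,\qquad(\phi,I)=1,\qquad(\phi,B\phi)=D .
\end{equation}
If $\partial^*\psi=0$, then $\psi$ is diagonal and $\psi_{00}$ is shift invariant,
hence constant by ergodicity. Thus
\begin{equation}\label{eq:ker}
\ker\partial^*=\R I,\qquad\text{and $\partial\bK$ is dense in }I^\perp .
\end{equation}
Since $\phi-I\in I^\perp$, there are kernels $\psi_\ell\in\bK$ such that
$p_\ell=I+\partial\psi_\ell$ converges to $\phi$. By \eqref{eq:phi},
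\begin{equation}\label{eq:corr}
\|Bp_\ell-DI\|\to0,\qquad(p_\ell,Bp_\ell)\to D .
\end{equation}

\section{Martingale approximation}\label{sec:mart}

For $F\in\bM_N$, Dynkin's formula defines the square integrable martingale
\begin{equation}\label{eq:dynkin}
\cM_t(F)=Y_t(F)-Y_0(F)-\int_0^tY_s(N^2LF)\dd s .
\end{equation}
The predictable covariation of $\cM(F)$ and $\cM(F')$ is
$\int_0^t\Gamma(F,F')(\omega(s))\dd s$, where
\[
\Gamma(F,F')=N^2\sum_x\Big\{\gamma\,\nabla_xY(F)\,\nabla_xY(F')
+\lambda\,\nabla_{x,x+1}Y(F)\,\nabla_{x,x+1}Y(F')\Big\}.
\]
Flips and exchanges are involutions which preserve $\mu_1$. Hence the mean of
$\Gamma(F,F')$ is $2N^2\int Y(F)\,(-\cS)Y(F')\dd\mu_1$, that is,
\begin{equation}\label{eq:mean}
\int\Gamma(F,F')\dd\mu_1=4\langle F,-N^2SF'\rangle_N
=4\langle N\partial F,B_sN\partial F'\rangle_N .
\end{equation}

\subsection{Time integrals and proof of Proposition \ref{prop:max}}

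\begin{lem}\label{lem:time}
For every $R\in\bM_N$,
\[
E_N\Big[\sup_{t\le T}\Big(\int_0^tY_s(N\partial^*R)\dd s\Big)^2\Big]\le C\|R\|_N^2 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:fact}, the symmetric operator $S$ has the same kernel as
$\partial$, hence the same range as $\partial^*$. Choose $U$ with
$-N^2SU=N\partial^*R$. Then
\[
c\|N\partial U\|_N^2\le\langle U,-N^2SU\rangle_N=\langle N\partial U,R\rangle_N,
\qquad\text{so}\qquad \langle U,-N^2SU\rangle_N\le c^{-1}\|R\|_N^2 .
\]
Let $\cM^*(U)$ be the martingale \eqref{eq:dynkin} of the reversed process, for
which $L$ is replaced by $S-A$. When $t$ is not a jump time,
\[
\cM^*_T(U)-\cM^*_{T-t}(U)=Y_0(U)-Y_t(U)-\int_0^tY_s\big(N^2(S-A)U\big)\dd s .
\]
Adding $\cM_t(U)$ to the right-hand side gives $2\int_0^tY_s(N\partial^*R)\dd s$. By
\eqref{eq:mean}, both martingales have variance at most $4Tc^{-1}\|R\|_N^2$ at time
$T$. Doob's inequality concludes the proof.
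\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Take $F=HI$ in \eqref{eq:dynkin}. We have
$\|F\|_N\le\|H\|_\infty\le C\|H\|_{H^1}$, and
$\|N\partial F\|_N\le\|H'\|_{L^2}$ by the Cauchy--Schwarz inequality. The first
bound controls $Y_0(F)$. The second controls the martingale, by \eqref{eq:mean} and
Doob's inequality. It also controls the integral, by Lemma \ref{lem:time}, because
$N^2LF=-N\partial^*(BN\partial F)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mart}}

Fix $\m$ as in Lemma \ref{lem:av}. In the first two steps $\ell$ is fixed, we write
$\psi=\psi_\ell$ and $p=p_\ell$, and constants $K$ may depend on $\ell$ and on the
test functions. For smooth $H$, the corrected test function is the matrix
\[
F_H=HI+N^{-1}H'\psi .
\]
Since $N\partial(HI)=H'I+O(1/N)$, Lemma \ref{lem:av} gives
\begin{equation}\label{eq:grad}
N\partial F_H=H'p+O(1/N).
\end{equation}

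\paragraph{Step 1: $W^N(H)$ is close to $\cM(F_H)$.}
Let $R=BN\partial F_H-DH'I$. By \eqref{eq:grad} and Lemma \ref{lem:av},
$R=H'(Bp-DI)+O(1/N)$, and so $\|R\|_N\to\|Bp-DI\|\,\|H'\|_{L^2}$. By Lemma
\ref{lem:fact},
\begin{equation}\label{eq:FD}
N^2LF_H=-N\partial^*(DH'I+R)=DH''I-N\partial^*R+O(1/N).
\end{equation}
Substituting in \eqref{eq:dynkin}, we get
\[
W^N_t(H)-\cM_t(F_H)=-\int_0^tY_s(N\partial^*R)\dd s
+Y_0(V)-Y_t(V)+\int_0^tY_s(V')\dd s,
\]
where $V=N^{-1}H'\psi$ and $V'$ are both $O(1/N)$. The energy is conserved, so the
last three terms are bounded by $KN^{-3/2}(N+|\omega(0)|^2)$, uniformly in $t\le T$.
This bound tends to $0$ in $L^2$. Lemma \ref{lem:time} therefore yields
\begin{equation}\label{eq:close}
\limsup_{N\to\infty}E_N\Big[\sup_{t\le T}\big(W^N_t(H)-\cM_t(F_H)\big)^2\Big]
\le C\,\|Bp-DI\|^2\,\|H'\|_{L^2}^2 .
\end{equation}

\paragraph{Step 2: the martingales converge.}
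The possible jumps of $Y(F)$ are given by
\begin{align*}
\sqrt N\,\nabla_xY(F)&=-4\omega_x\sum_{y\ne x}F_{xy}\omega_y,\\
\sqrt N\,\nabla_{x,x+1}Y(F)&=(\partial F)_{xx}(\omega_x^2-\omega_{x+1}^2)
+2(\omega_{x+1}-\omega_x)\sum_{y\ne x,x+1}(F_{xy}-F_{x+1,y})\omega_y .
\end{align*}
They involve only entries of $\partial F$, and $\partial F_H=O(1/N)$ by
\eqref{eq:grad}. For $F=F_H$, each jump is thus $N^{-3/2}$ times a quadratic form,
with bounded coefficients, in the variables $\omega_y$, $|y-x|\le K$.

It follows that all the jumps of $\cM(F_H)$ are bounded by $KN^{-3/2}|\omega(0)|^2$,
which tends to $0$ in $L^2$. It also follows that $\Gamma(F_{H_i},F_{H_{i'}})$ is,
under $\mu_1$, an average of $N$ variables with bounded variances and a bounded
range of dependence. Its variance is then at most $K/N$. By \eqref{eq:mean},
\eqref{eq:grad} and Lemma \ref{lem:av}, its mean converges to
\[
\sigma_{ii'}=4\,(p,Bp)\int_\T H_i'H_{i'}' .
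\]
By stationarity, the predictable covariations at time $t$ converge in $L^2$ to
$t\sigma_{ii'}$. By (F1), $(\cM(F_{H_i}))_i$ converges to a Brownian motion with
covariance $\sigma$.

The vector $\xi^N=(Y^N_0(H_i))_i$ has the stated Gaussian limit, by the central
limit theorem for independent variables. To see that the two limits are independent,
let $g\ge1$ be bounded and continuous on $\R^n$, and tilt the law of the process by
the density $g(\xi^N)/E_N[g(\xi^N)]$. This density depends only on $\omega(0)$ and is
bounded uniformly in $N$. The hypotheses of (F1) therefore still hold, with the same
$\sigma$. The Brownian limit is thus the same for every $g$, which proves joint
convergence with independent limits.

\paragraph{Step 3: conclusion.}
Let $\ell\to\infty$. By \eqref{eq:corr}, the right-hand side of \eqref{eq:close}
tends to $0$ and $\sigma_{ii'}$ tends to $4D\int H_i'H_{i'}'$. Proposition
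\ref{prop:mart} follows from (F2). \qed

\section{Identification of the diffusion coefficient}\label{sec:diff}

Write $f\in\cQ$ as $\sum_{x,y}M_{xy}(\m)\omega_x\omega_y$, with $M$ symmetric. The
formal sum $\sum_z\tau_zf$ has the kernel
$\hat f_{xy}=\sum_zM_{x-z,y-z}\circ\tau_z$, which belongs to $\bK$. Since $\tr M=0$
and $\P$ is shift invariant,
\[
\pp{f,g}=2\,\E\sum_{x,y}M_{xy}\,\hat g_{xy}=2(\hat f,\hat g).
\]
The operators $\cA$ and $\cS$ commute with the shifts, so
$\widehat{\cA f}=A\hat f$ and $\widehat{\cS f}=S\hat f$. The kernel of the current
is $\hat\jmath=-JI$, which has zero diagonal. Thus
\begin{equation}\label{eq:j}
B_sI=\lambda I,\qquad B_aI=-\hat\jmath,\qquad
\partial\hat\jmath=\partial^*\hat\jmath=\hat\jmath=-\partial^*BI .
\end{equation}

\subsection{The variational formula}\label{sec:var}

\begin{prop}\label{prop:var}
The constant \eqref{eq:D} satisfies \eqref{eq:var}.
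\end{prop}

\begin{proof}
By definition, the matrices $M$ of the elements of $\cQ$ are the $\partial^*V$, with
$V$ finitely supported and having continuous cylinder entries. Every element of
$\bK$ is the sum of the translates of such a $V$, so $\hat f$ ranges over
$\partial^*\bK$. The bounded symmetric operator $\partial\partial^*$ has kernel
$\R I$ by \eqref{eq:ker}. Hence $\partial\hat f$ ranges over a dense subspace of
$I^\perp$.

Put $p=I-\partial\hat f$ and $\eta=\partial\hat g$. By Lemma \ref{lem:fact} and
\eqref{eq:j}, the right-hand side of \eqref{eq:var} is the inf-sup of
\[
(p,B_sp)-2(B_ap,\eta)-(\eta,B_s\eta)=\big(p-\eta,B(p+\eta)\big).
\]
Let $\phi^*=D(B^*)^{-1}I$, so that $B^*\phi^*=DI$ and $(\phi^*,I)=1$. Write
$p=\frac12(\phi+\phi^*)+\delta$ and $\eta=\frac12(\phi-\phi^*)+\zeta$. Then $\delta$
and $\zeta$ range over dense subsets of $I^\perp$, and by \eqref{eq:phi},
\[
\big(p-\eta,B(p+\eta)\big)=\big(\phi^*+\delta-\zeta,B(\phi+\delta+\zeta)\big)
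=D+\big(\delta-\zeta,B(\delta+\zeta)\big).
\]
The supremum in $\zeta$ of the last term is non-negative, as we see by letting
$\zeta\to\delta$. It is at most $C\|\delta\|^2$, because $B$ is bounded and
coercive. Its infimum in $\delta$ is therefore zero.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:GK}}

By the locality of \eqref{eq:A} and \eqref{eq:S}, $\cL^nj$ depends only on the sites
of $[-n,n+1]$ and has norm at most $C^{n+1}$ in $L^2(\mu_1)$. Iterating Dynkin's
formula gives $e^{t\cL}j=\sum_nt^n\cL^nj/n!$, and the sum over $x$ in the theorem
can be taken term by term. It equals $2(\hat\jmath,e^{tL}\hat\jmath)$. The operator
$L$ is bounded and dissipative on $\bH$, so we have to prove that
\[
(\hat\jmath,h_z)\xrightarrow[z\downarrow0]{}D-\lambda,
\qquad\text{where}\quad zh_z+\partial^*B\partial h_z=\hat\jmath .
\]
Taking the scalar product of this equation with $h_z$, and using \eqref{eq:j}, we
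find
\[
z\|h_z\|^2+c\|\partial h_z\|^2\le\|\hat\jmath\|\,\|\partial h_z\| .
\]
Hence $\partial h_z$ is bounded and $zh_z\to0$. By \eqref{eq:j} again,
$\partial^*B(I+\partial h_z)=-zh_z$. Any weak limit point $p$ of $I+\partial h_z$
thus satisfies $(p,I)=1$ and $Bp\in\ker\partial^*=\R I$, which forces $p=\phi$. Since
$\hat\jmath=B^*I-\lambda I$, we conclude that
\[
(\hat\jmath,h_z)=(\hat\jmath,I+\partial h_z)\longrightarrow
(\hat\jmath,\phi)=(I,B\phi)-\lambda=D-\lambda . \tag*{\qed}
\]

\section{The chain without exchange noise}\label{sec:flip}

This section is not needed for the results above.

\begin{prop}
For $\lambda=0$, the convergence in Theorem \ref{th:main} holds, with $D>0$ given by
\eqref{eq:D}.
\end{prop}

\begin{proof}
In Sections \ref{sec:macro} to \ref{sec:mart}, the coercivity of $B$ was used only
to define $D$ and $\phi$, and in Lemma \ref{lem:time}. Splitting $\bH$ into diagonal
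and off-diagonal kernels, we now have
\[
B=\begin{pmatrix}0&-J^*\\ J&B_\circ\end{pmatrix},
\]
where $B_\circ$ is bounded and coercive. As $a_x\ge C_0^{-1}$, the operator $J$ is
bounded below on diagonal kernels, so the Schur complement
$\Sigma=J^*B_\circ^{-1}J$ is coercive. Hence $B$ is invertible and
$(I,B^{-1}I)=(I,\Sigma^{-1}I)>0$.

Lemma \ref{lem:time} remains true when $R$ has zero diagonal, with
$U=R/(4\gamma N)$. This suffices for Proposition \ref{prop:max}, since
$BN\partial(HI)$ has zero diagonal. For Proposition \ref{prop:mart}, the diagonal
part of $B\phi=DI$ reads $\phi_{x,x+1}=-D/(2a_x)$. This is a continuous cylinder
function, so we may take $(\psi_\ell)_{x,x+1}=-D/(2a_x)$ for all $\ell$. In Step 1
we then have
\[
R_{xx}=\frac D2\Big(H'\Big(\frac{x+1}N\Big)-H'\Big(\frac xN\Big)\Big),
\qquad\text{hence}\qquad N\partial^*R^\bullet=O(1/N).
\]
This term joins the remainder in \eqref{eq:FD}, and Lemma \ref{lem:time} is applied
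to $R^\circ$. The rest of the proof is unchanged.
\end{proof}

\end{document}
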